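\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbf{Vect}}
\newcommand{\iiV}{\mathbf{2Vect}}
\newcommand{\Gpd}{\mathbf{FinGpd}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FV}{\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{2-Linearization by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morton's 2-linearization theorem represents essentially finite groupoids,
spans, and spans of spans by a weak 2-functor into Kapranov--Voevodsky
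2-vector spaces. We give a short, self-contained proof. The pull-push functor
of a span is presented with one generator for each object of the apex, and a
span of spans acts on these generators by an explicit sum. Both composition
laws for 2-morphisms then follow from the orbit-stabilizer theorem, and the
coherence axioms become equalities of words. Spans of spans are only required
to commute up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the weak 2-functor
\[
\FV : \Span(\Gpd) \to \iiV
\]
introduced by Morton \cite{morton} to extend the groupoidification program of
Baez and Dolan \cite{BD,BHW}. It sends a groupoid to its category of
representations, a span to a pull-push functor, and a span of spans to a
natural transformation. The main theorem of \cite{morton} asserts that these
assignments respect all compositions, coherently. Our purpose is to prove that
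theorem by a few lines of calculation at each level.

The model is the case of finite sets. A span
$A \xleftarrow{s} X \xrightarrow{t} B$ gives the linear map
$a \mapsto \sum_{s(x)=a} t(x)$. This is functorial because a sum over a
fibred product can be written as an iterated sum.

The same reasoning works for groupoids once generators have been chosen. Given
a span of groupoids and a representation $F$ of $A$, think of each object $x$
of $X$ as a formal operator $\gen{x}$, which takes a vector over $sx$ to a
vector over $tx$. The representation $\FV(X)F$ of $B$ is generated by these
operators, and the only relation is that $\gen{x}$ is natural in $x$. The
compositor $\beta$, and the action of a strictly commuting span of spans
$X_1 \xleftarrow{p} Y \xrightarrow{q} X_2$, are then given by
\[
\beta\gen{x,g,x'} = \gen{x'}\,g\,\gen{x},
\qquad
\FV(Y)\gen{x} = \sum_{[y]} \frac{1}{\#\Aut(y)} \sum_{f:x\to py}
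t(f)^{-1}\gen{qy}\,s(f).
\]
The first formula is concatenation, so it is coherent. In the second, the
outer sum runs over the whole of $Y$, whatever $x$ is. For that reason a single
rule for summing over a weak pullback gives both vertical and horizontal
composition.

There are several earlier approaches. Morton works with skeletal groupoids and
induced representations, and compares the coefficients produced by the
Nakayama isomorphism, mostly for strictly commuting spans of spans. The closest
work to ours is that of Schweigert and Woike \cite{SW}, who prove a more
general theorem, with 2-vector bundles as coefficients and with a symmetric
monoidal structure. They develop pullback and pushforward maps on two
categorical levels, together with a higher Beck--Chevalley condition. Their
pushforward of parallel sections is an integral over a homotopy fibre, and our
formula for $\FV(Y)$ is a counterpart of it for colimits. Faria Martins and
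Porter \cite{FMP} give a version for homotopy finite spaces and profunctors, in
which horizontal composition is the hardest calculation. The general scheme of
such finite path integrals is sketched in \cite{FHLT}, and is carried out for
ordinary categories in \cite{trova}. One can also obtain 2-functors of this
kind from ambidexterity \cite{HL} and a universal property of spans of spans,
proved for faithful maps by Balmer and Dell'Ambrogio \cite{BDA} and in general
by Cnossen, Lenz and Linskens \cite{CLL}.

The ingredients used here are familiar. Weighting by $1/\#\Aut$ comes from
\cite{BD}, and our counting lemma is the one which makes degroupoidification
functorial \cite{BHW}. The treatment of 1-morphisms is a linear analog of the
coend calculations by which Dell'Ambrogio and Huglo \cite{DH} pass from spans
to bisets. What we add is the organization of the whole proof around the two
formulas above. It makes no use of right adjoints, the Nakayama isomorphism,
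compatibilities between mates, equivalences between iterated homotopy fibres,
or matrices indexed by irreducible representations. The only outside results
needed are the orbit-stabilizer theorem and, to see that $\FV$ takes values in
2-vector spaces, the theorem of Maschke and Schur's lemma.

Section \ref{sec:bicat} fixes notation for the source bicategory and proves
the counting lemma, and Section \ref{sec:objects} deals with objects. Sections
\ref{sec:spans} and \ref{sec:spanspan} treat spans and spans of spans. In
Section \ref{sec:main} we check that our formulas describe exactly the data of
\cite{morton}, and finish the proof. An appendix, which the proof does not
need, recovers the ambidextrous adjunction.

\section{The Bicategory $\Span(\Gpd)$}\label{sec:bicat}

All groupoids are \emph{essentially finite}: they have finitely many
isomorphism classes of objects, and finite hom-sets. Products of arrows are
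read from right to left.

\subsection{Weak Pullbacks and Sums over Groupoids}

The \emph{weak pullback} of $Y \xrightarrow{r} Z \xleftarrow{r'} Y'$ has as
objects the triples $(y,h,y')$ with $h : ry \to r'y'$. An arrow
$(y,h,y') \to (\tilde y,\tilde h,\tilde y')$ is a pair of arrows
$f : y \to \tilde y$ and $f' : y' \to \tilde y'$ such that
\begin{equation}\label{eq:lift}
\tilde h = r'(f')\,h\,r(f)^{-1}.
\end{equation}
So, given $h$, any pair $(f,f')$ is such an arrow for exactly one $\tilde h$.

Let $c$ be a function from the objects of a groupoid $Y$ to a complex vector
space, constant on isomorphism classes. We write
\[
\int_{y\in Y} c(y) = \sum_{[y]} \frac{c(y)}{\#\Aut(y)}.
\]
This finite sum is unchanged by equivalences of groupoids. For any object
$y_0$ we have
\begin{equation}\label{eq:one}
\int_{y\in Y} \#\hom(y_0,y) = 1.
\end{equation}

\begin{lemma}\label{lem:fubini}
The weak pullback $P$ of $Y \xrightarrow{r} Z \xleftarrow{r'} Y'$ is
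essentially finite. For any function $c$ on $P$ as above,
\[
\int_P c = \int_{y\in Y}\int_{y'\in Y'}\ \sum_{h:ry\to r'y'} c(y,h,y').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lift}, the inner sum depends only on the classes $[y]$ and $[y']$,
and every class of $P$ lying over them contains an object $(y,h,y')$. The same
equation defines an action of $\Gamma = \Aut(y)\times\Aut(y')$ on the finite
set $\hom(ry,r'y')$. The orbits are the classes of $P$ over $([y],[y'])$, and
the stabilizer of $h$ is $\Aut(y,h,y')$. Hence $P$ is essentially finite, and
the class of $(y,h,y')$ occurs on the right $\#\Gamma/\#\Aut(y,h,y')$ times,
each time with weight $1/\#\Gamma$.
\end{proof}

\subsection{Morphisms and 2-Morphisms}

We write $s,t$ for the legs of every span, and $p,q$ for the legs of every
span of spans; the argument shows which is meant. When an arrow $f$ of the
apex of a span from $A$ to $B$ is used as an arrow of $A\times B$, it stands
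for $(s(f),t(f))$.

\begin{definition}\label{def:span}
The objects of $\Span(\Gpd)$ are essentially finite groupoids. A
\textbf{morphism} $X : A \to B$ is a span
$A \xleftarrow{s} X \xrightarrow{t} B$. The identity $1_A$ has both legs equal
to the identity functor. The composite $X'\circ X$ with $X' : B \to C$ is the
weak pullback over $B$, with legs sending $(x,g,x')$ to $sx$ and $tx'$.

A \textbf{2-morphism} $Y : X_1 \Rightarrow X_2$ is represented by a diagram
\[
\xymatrix@R=1.4pc{
 & X_1 \ar[dl]_{s} \ar[dr]^{t} & \\
A & Y \ar[u]_{p} \ar[d]^{q} & B \\
 & X_2 \ar[ul]^{s} \ar[ur]_{t} &
}
\]
with natural isomorphisms $\sigma_y : spy \to sqy$ and $\tau_y : tpy \to tqy$.
Put $\zeta_y = (\sigma_y,\tau_y)$. These data amount to a functor
$y \mapsto (py,\zeta_y,qy)$ from $Y$ to the weak pullback
$X_1\times_{A\times B}X_2$. Two diagrams represent the same 2-morphism if some
equivalence between their apexes commutes with these functors up to natural
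isomorphism.

The \textbf{vertical composite} $Y'\cdot Y$ with $Y' : X_2 \Rightarrow X_3$ is
the weak pullback over $X_2$. Its objects are the $(y,h,y')$ with
$h : qy \to py'$, and such an object is sent to
\begin{equation}\label{eq:vdef}
\bigl(py,\ \zeta_{y'}h\zeta_y,\ qy'\bigr).
\end{equation}
The \textbf{horizontal composite} $Y'\circ Y$ with
$Y' : X_1' \Rightarrow X_2'$, where $X_i' : B \to C$, is the weak pullback over
$B$. Its objects are the $(y,k,y')$ with $k : tpy \to spy'$, and such an object
is sent to
\begin{equation}\label{eq:hdef}
\bigl((py,k,py'),\ (\sigma_y,\tau_{y'}),\
(qy,\sigma_{y'}k\tau_y^{-1},qy')\bigr).
\end{equation}
\end{definition}

A 2-morphism with $Y = X_1$ and $p$ the identity is a \emph{map of spans}, and
is specified by $q$ and $\zeta$. Identity 2-morphisms are maps of spans, with
$q$ and $\zeta$ identities. So are the associator and the unitors:
\begin{align*}
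\alpha &: X''\circ(X'\circ X) \Rightarrow (X''\circ X')\circ X, &
((x,g,x'),g',x'') &\mapsto (x,g,(x',g',x'')), & \zeta &= (1,1),\\
\rho &: X\circ 1_A \Rightarrow X, & (a,g,x) &\mapsto x, & \zeta &= (g,1),\\
\lambda &: 1_B\circ X \Rightarrow X, & (x,g,b) &\mapsto x, &
\zeta &= (1,g^{-1}).
\end{align*}

\begin{remark}
The 2-morphisms are called isomorphism classes in \cite{morton} and
equivalence classes in the sequel \cite{morton2}. The latter is what the
bicategory axioms need, since a weak pullback along an identity is in general
only equivalent to the original groupoid. We show that $\FV(Y)$ depends only on
the equivalence class, which covers both readings. Strictly commuting diagrams
are those with $\zeta = (1,1)$.
\end{remark}

\section{2-Vector Spaces from Groupoids}\label{sec:objects}

\subsection{Representations}

Let $\V$ be the category of finite dimensional complex vector spaces. A
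\emph{2-vector space} in the sense of Kapranov and Voevodsky \cite{KV} is a
$\mathbb{C}$-linear category equivalent to $\V^n$ for some $n$. With linear
functors and natural transformations, these form the 2-category $\iiV$. For a
groupoid $A$, let $\FV(A) = [A,\V]$ be the category of its representations.

\begin{lemma}\label{lem:kv}
$\FV(A)$ is a 2-vector space.
\end{lemma}

\begin{proof}
Restriction to a skeleton gives $\FV(A) \simeq \prod_{[a]}\Rep(\Aut(a))$, a
finite product. By Maschke's theorem and Schur's lemma, each factor is
equivalent to a finite power of $\V$.
\end{proof}

\subsection{Notation}

If $F$ is a representation and $g$ an arrow, we write $g$ for the linear map
$F(g)$. We also omit the subscripts on components of natural transformations.
Thus a morphism of representations $u$ satisfies $ug = gu$.

Let $F\in\FV(A)$ and $G\in\FV(B)$. For a linear map
$\phi : F(\tilde a) \to G(\tilde b)$ and an arrow
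$\theta = (\sigma,\tau) : (a,b) \to (\tilde a,\tilde b)$ of $A\times B$, put
\[
\phi^{\theta} = \tau^{-1}\phi\,\sigma : F(a) \to G(b).
\]
This operation is linear in $\phi$, commutes with composition on either side by
morphisms of representations, and satisfies
$(\phi^{\theta'})^{\theta} = \phi^{\theta'\theta}$.

Given a span $X : A \to B$, a family of linear maps
$\phi_x : F(sx) \to G(tx)$ is \emph{natural} if $\phi_{\tilde x}^{\,f} = \phi_x$
for all $f : x \to \tilde x$ in $X$.

\section{Spans of Groupoids}\label{sec:spans}

\subsection{Generators and Relations}

\begin{definition}\label{def:FVX}
For $X : A \to B$ and $F\in\FV(A)$, let $\FV(X)F(b)$ be the vector space
spanned by symbols $[g,x,v]$, where $x\in X$, $g : tx \to b$ and $v\in F(sx)$.
The symbols are linear in $v$, and are subject to the relations
\begin{equation}\label{eq:rel}
[g\,t(f),x,v] = [g,\tilde x,s(f)v]
\qquad (f : x \to \tilde x,\quad g : t\tilde x \to b).
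\end{equation}
Arrows of $B$ act by composition with $g$, and morphisms $F \to F'$ act on $v$.
\end{definition}

In other words, $\FV(X)F(b)$ is the colimit of $s^*F$ over the comma groupoid
$(t\downarrow b)$. That groupoid is a weak pullback, hence essentially finite,
so the colimit is finite dimensional. We obtain a linear functor
$\FV(X) : \FV(A) \to \FV(B)$. Define the \emph{generators}
\[
\gen{x} : F(sx) \to \FV(X)F(tx), \qquad v \mapsto [1,x,v].
\]
Then $[g,x,v] = g\gen{x}v$, and the relations \eqref{eq:rel} say that the
family $\gen{x}$ is natural. A morphism $u : F \to F'$ acts by
\begin{equation}\label{eq:onmor}
\FV(X)(u)\,\gen{x} = \gen{x}\,u.
\end{equation}

\begin{lemma}\label{lem:univ}
For each natural family $\phi_x : F(sx) \to G(tx)$, there is exactly one
morphism $u : \FV(X)F \to G$ such that $u\gen{x} = \phi_x$ for all $x$.
\end{lemma}

\begin{proof}
We are forced to put $u[g,x,v] = g\phi_xv$. This commutes with the arrows of
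$B$, and respects \eqref{eq:rel} because $\phi$ is natural.
\end{proof}

In particular, two natural transformations out of $\FV(X)$ are equal if they
agree on generators. Every identity below is proved in this way.

\subsection{Composition of Spans}

\begin{proposition}\label{prop:beta}
There are natural isomorphisms
$\beta_{X',X} : \FV(X'\circ X) \Rightarrow \FV(X')\FV(X)$ and
$U_A : 1_{\FV(A)} \Rightarrow \FV(1_A)$ given by
\begin{equation}\label{eq:beta}
\beta\gen{x,g,x'} = \gen{x'}\,g\,\gen{x},
\qquad
Uv = \gen{a}v \quad (v\in F(a)).
\end{equation}
\end{proposition}

\begin{proof}
Apply Definition \ref{def:FVX} twice. The space $\FV(X')\FV(X)F(c)$ is spanned
by symbols $[k,x',[g,x,v]]$, linear in $v$, subject to
\begin{align*}
[k,x',[g\,t(f),x,v]] &= [k,x',[g,\tilde x,s(f)v]]
 && (f : x \to \tilde x),\\
[k\,t(f'),x',[g,x,v]] &= [k,\tilde x',[s(f')g,x,v]]
 && (f' : x' \to \tilde x').
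\end{align*}
Match $[k,x',[g,x,v]]$ with the symbol $[k,(x,g,x'),v]$ of
$\FV(X'\circ X)F(c)$. The two lines become the relations \eqref{eq:rel} for the
arrows $(f,1)$ and $(1,f')$ of $X'\circ X$. Every arrow of $X'\circ X$ is a
composite of two such arrows, and the relation for a composite follows from the
relations for its factors. So the two presentations agree. The matching
commutes with the actions on $k$ and on $v$, so it is a natural isomorphism,
and it is given by \eqref{eq:beta}.

For the span $1_A$, the relation \eqref{eq:rel} says that
$[g,a,v] = [1,\tilde a,gv]$ for $g : a \to \tilde a$. So $U$ is a natural
transformation, with inverse $[g,a,v] \mapsto gv$.
\end{proof}

\section{Spans of Spans}\label{sec:spanspan}

\subsection{The Action on Generators}

\begin{proposition}\label{prop:FVY}
For each 2-morphism $Y : X_1 \Rightarrow X_2$, there is a unique natural
transformation $\FV(Y) : \FV(X_1) \Rightarrow \FV(X_2)$ with
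\begin{equation}\label{eq:FVY}
\FV(Y)\gen{x} = \int_{y\in Y}\ \sum_{f:x\to py} \gen{qy}^{\zeta_yf}.
\end{equation}
If $Y$ is a map of spans, then
\begin{equation}\label{eq:map}
\FV(Y)\gen{x} = \gen{qx}^{\zeta_x}.
\end{equation}
In particular, $\FV$ preserves identity 2-morphisms.
\end{proposition}

\begin{proof}
Let $(h_1,h_2) : (x_1,\zeta,x_2) \to (\tilde x_1,\tilde\zeta,\tilde x_2)$ be an
arrow of $X_1\times_{A\times B}X_2$, so that $\tilde\zeta h_1 = h_2\zeta$. For
every $f : x \to x_1$,
\[
\gen{\tilde x_2}^{\tilde\zeta h_1f} = \gen{\tilde x_2}^{h_2\zeta f}
= \gen{x_2}^{\zeta f}.
\]
Since $f \mapsto h_1f$ is a bijection, the inner sum in \eqref{eq:FVY} depends
only on the isomorphism class of $(py,\zeta_y,qy)$. Thus the integral is
defined, and is the same for equivalent diagrams.

For $e : x \to \tilde x$, the bijection $f \mapsto fe$ from
$\hom(\tilde x,py)$ to $\hom(x,py)$ shows that the right side of
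\eqref{eq:FVY} is a natural family. By Lemma \ref{lem:univ} it defines a
morphism $\FV(X_1)F \to \FV(X_2)F$, which is natural in $F$ by
\eqref{eq:onmor}.

If $p$ is the identity, then $\zeta_yf = q(f)\zeta_x$, so every term of
\eqref{eq:FVY} equals $\gen{qx}^{\zeta_x}$. The total weight of the terms is
$1$, by \eqref{eq:one}.
\end{proof}

\begin{example}
Let $A$ and $B$ be trivial. Then $\FV(X)\mathbb{C}$ has the isomorphism classes
of $X$ as a basis, and \eqref{eq:FVY} sends $[x]$ to
$\sum_{[y]:\,py\cong x}\frac{\#\Aut(x)}{\#\Aut(y)}\,[qy]$. This is
degroupoidification, with the normalization used in \cite{morton}.
\end{example}

\subsection{The Two Composition Laws}

\begin{lemma}\label{lem:vert}
$\FV(Y'\cdot Y) = \FV(Y')\,\FV(Y)$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:FVY} twice gives
\begin{align*}
\FV(Y')\FV(Y)\gen{x}
&= \int_{y}\ \sum_{f:x\to py} \bigl(\FV(Y')\gen{qy}\bigr)^{\zeta_yf}\\
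&= \int_{y}\int_{y'}\ \sum_{h:qy\to py'}\ \sum_{f:x\to py}
\gen{qy'}^{\zeta_{y'}h\zeta_yf}.
\end{align*}
By Lemma \ref{lem:fubini} and \eqref{eq:vdef}, this is
$\FV(Y'\cdot Y)\gen{x}$.
\end{proof}

We use $\circ$ for the horizontal composite of natural transformations too.

\begin{lemma}\label{lem:horiz}
$\beta_{X_2',X_2}\,\FV(Y'\circ Y)
= \bigl(\FV(Y')\circ\FV(Y)\bigr)\,\beta_{X_1',X_1}$.
\end{lemma}

\begin{proof}
Evaluate both sides on $\gen{x,g,x'}$. The component of $\FV(Y')\circ\FV(Y)$
at $F$ is $\FV(X_1')(\FV(Y)_F)$ followed by $\FV(Y')_{\FV(X_2)F}$. So by
\eqref{eq:beta} and \eqref{eq:onmor}, the right side gives
\begin{equation}\label{eq:product}
\bigl(\FV(Y')\gen{x'}\bigr)\,g\,\bigl(\FV(Y)\gen{x}\bigr).
\end{equation}
By \eqref{eq:FVY}, \eqref{eq:hdef}, \eqref{eq:beta} and Lemma
\ref{lem:fubini}, the left side gives
\[
\int_y\int_{y'}\ \sum_{k:tpy\to spy'}\ \sum_{(f,f')}
t(f')^{-1}\tau_{y'}^{-1}\,\gen{qy'}\,\sigma_{y'}\,k\,\tau_y^{-1}\,
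\gen{qy}\,\sigma_y\,s(f),
\]
where $(f,f')$ runs over the arrows $(x,g,x') \to (py,k,py')$. By
\eqref{eq:lift}, each pair $f : x \to py$, $f' : x' \to py'$ occurs for exactly
one $k$, namely $k = s(f')\,g\,t(f)^{-1}$. With this substitution the
expression becomes
\[
\int_y\int_{y'}\ \sum_{f:x\to py}\ \sum_{f':x'\to py'}
\gen{qy'}^{\zeta_{y'}f'}\,g\,\gen{qy}^{\zeta_yf},
\]
which is \eqref{eq:product} multiplied out.
\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{Morton's Construction}

We now restate the definition in \cite[Section 7]{morton}, to confirm that it
is the one we have been studying.

For a functor $r : Y \to X$, the pushforward $r_*$ is defined there by colimits
over comma groupoids. It is therefore the functor of Definition \ref{def:FVX}
for the span $Y \xleftarrow{1} Y \xrightarrow{r} X$. In the skeletal case, our
symbol $[g,y,v]$ is the tensor $g\otimes v$ in an induced representation. A
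composite $t_*r_*$ is identified with $(tr)_*$ in the canonical way, by
\begin{equation}\label{eq:pushpush}
[g,x,[h,y,v]] = [g\,t(h),y,v].
\end{equation}
The left counit $r_*r^* \Rightarrow 1$ and the right unit
$1 \Rightarrow r_*r^*$ are given explicitly in \cite[Section 4.3]{morton}. In
our notation they are
\begin{equation}\label{eq:units}
\epsilon_{L,r}[g,y,v] = gv,
\qquad
\eta_{R,r}(v) = \int_{y\in Y}\ \sum_{f:x\to ry}[f^{-1},y,fv]
\quad (v \text{ over } x).
\end{equation}
Indeed, after identifying $ry$ with $x$, the term of $\eta_{R,r}(v)$ at $[y]$ is
Morton's $\frac{1}{\#\Aut(y)}\sum_{g\in\Aut(x)}g^{-1}\otimes gv$.

\begin{definition}\label{def:morton}
\textbf{2-Linearization} consists of the following data.
\begin{itemize}
\item A groupoid $A$ goes to $[A,\V]$, and a span to $t_*s^*$.
\item A 2-morphism $Y$ goes to the composite
\[
t_*s^* \xrightarrow{\ \eta_{R,p}\ } (tp)_*(sp)^*
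\xrightarrow{\ \zeta\ } (tq)_*(sq)^*
\xrightarrow{\ \epsilon_{L,q}\ } t_*s^*,
\]
where the middle map is the isomorphism
$[g,y,v] \mapsto [g\tau_y^{-1},y,\sigma_yv]$ induced by $\zeta$.
\item The compositor is $t_*\gamma s^*$. Here $S$ and $T$ are the projections
of $X'\circ X$ to $X$ and $X'$, and $\gamma : T_*S^* \Rightarrow s^*t_*$ is the
base change map $[k,(x,g,x'),v] \mapsto [s(k)g,x,v]$.
\item The unit comparison is the canonical map $v \mapsto [1,a,v]$.
\end{itemize}
\end{definition}

(In the formula for $\gamma$ in \cite[Section 5.2]{morton}, the arrow $g$ is
oriented the other way, and so appears inverted.)

\begin{proposition}\label{prop:compare}
These data are the $\FV$, $\beta$ and $U$ of Sections
\ref{sec:objects}--\ref{sec:spanspan}.
\end{proposition}

\begin{proof}
For objects, spans and $U$, the definitions are the same. The compositor takes
$[1,(x,g,x'),v]$ to $[1,x',[g,x,v]]$, which is \eqref{eq:beta}. For a
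2-morphism, \eqref{eq:pushpush} and \eqref{eq:units} show that the three maps
act in turn by
\begin{align*}
[1,x,v] &\mapsto \int_y\ \sum_{f:x\to py}[t(f)^{-1},y,s(f)v]\\
&\mapsto \int_y\ \sum_{f:x\to py}[t(f)^{-1}\tau_y^{-1},y,\sigma_ys(f)v]\\
&\mapsto \int_y\ \sum_{f:x\to py}[t(f)^{-1}\tau_y^{-1},qy,\sigma_ys(f)v].
\end{align*}
This is \eqref{eq:FVY}.
\end{proof}

\subsection{Coherence}

\begin{theorem}[Morton]\label{thm:main}
The data of Definition \ref{def:morton} form a weak 2-functor
$\FV : \Span(\Gpd) \to \iiV$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compare} we may use our formulas. Objects go to
2-vector spaces by Lemma \ref{lem:kv}, and spans go to linear functors. By
Proposition \ref{prop:FVY} and Lemma \ref{lem:vert}, $\FV$ is a functor on each
hom-category. The comparisons $\beta$ and $U$ are invertible by Proposition
\ref{prop:beta}, and $\beta$ is natural in the two spans by Lemma
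\ref{lem:horiz}. The remaining axioms are
\begin{align*}
(\beta_{X'',X'}\circ 1)\,\beta_{X''\circ X',X}\,\FV(\alpha)
&= (1\circ\beta_{X',X})\,\beta_{X'',X'\circ X},\\
(1\circ U_A)\,\FV(\rho) &= \beta_{X,1_A},\\
(U_B\circ 1)\,\FV(\lambda) &= \beta_{1_B,X}.
\end{align*}
We check them on generators, using \eqref{eq:onmor}, \eqref{eq:beta} and
\eqref{eq:map}. Both sides of the first take $\gen{(x,g,x'),g',x''}$ to
\[
\gen{x''}\,g'\,\gen{x'}\,g\,\gen{x}.
\]
For the second, $\FV(\rho)\gen{a,g,x} = \gen{x}g$, so both sides take
$\gen{a,g,x}$ to $\gen{x}g\gen{a}$. For the third,
$\FV(\lambda)\gen{x,g,b} = g\gen{x}$, so both sides take $\gen{x,g,b}$ to
$\gen{b}g\gen{x}$.
\end{proof}

\appendix

\section{The Right Adjunction}

The proof used only the formula \eqref{eq:units} for $\eta_R$. For
completeness, we verify that it is the unit of an adjunction
$r^* \dashv r_*$, as its name says. For $g : ry' \to ry$, put
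\[
\epsilon_R[g,y',v] = \sum_{h:y'\to y,\ r(h)=g} hv.
\]
Reindexing the sums, as in Proposition \ref{prop:FVY}, shows that $\eta_R$ and
$\epsilon_R : r^*r_* \Rightarrow 1$ are well defined and natural. The two
triangle composites, on $r^*$ and on $r_*$, are
\[
v \mapsto \int_{y'}\ \sum_{h:y'\to y} r(h)\,r(h)^{-1}v,
\qquad
[1,y,v] \mapsto \int_{y'}\ \sum_{h:y\to y'}[r(h)^{-1},y',hv].
\]
In each case every term equals the input, so both are identities by
\eqref{eq:one}. Lemma \ref{lem:univ} gives $r_* \dashv r^*$, so the adjunction
is ambidextrous.

\end{document}
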